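\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\Var}{\operatorname{Var}}

\title{\Large Optimal Testing of Convexity from Uniform Samples\\ in Every Fixed Dimension via a Two-Scale Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many labelled uniform random points are needed to decide whether a set $S\subseteq[0,1]^d$ is convex or differs from every convex set in volume at least $\eps$. Set
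$\gamma_d=(d+1)(3d+2)/(8d+2)$.
For every fixed $d\geq2$, we show that the sample complexity is of exact order $\eps^{-\gamma_d}$ for tests with one-sided error, and is $\eps^{-\gamma_d+o(1)}$ for tests with two-sided error. In the plane, this identifies the two-sided exponent as $4/3$; Berman, Murzabulatov, and Raskhodnikova had placed it between $5/4$ and $4/3$. For $d\geq3$, it improves on the exponent $(d+1)/2$ obtained by learning the set, by a factor that tends to $3/4$. The upper bound rests on a two-scale witness: three nearly collinear points almost contradict convexity, and sample points from a much larger neighborhood correct them into an exact contradiction. The two-sided lower bound hides small dents in the boundary under random affine perturbations at all larger scales.
\end{abstract}

\section{Introduction}

Let $S\subseteq[0,1]^d$ be an unknown measurable set, and suppose that we observe
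\begin{equation}\label{eq:model}
(X_i,\ind\{X_i\in S\}),\qquad i=1,\ldots,n,
\end{equation}
where the $X_i$ are independent and uniform on the cube. Points of $S$ are called \emph{black} and all other points \emph{white}. Our aim is to find how large $n$ must be to distinguish convex sets from sets that differ from every convex set in volume at least $\eps$.

This is one of the basic problems of geometric property testing. It is also the natural specification test for the large statistical literature on estimating convex sets \cite{Brunel}. A convex set can be learned to accuracy $\eps$ from order $\eps^{-(d+1)/2}$ samples \cite{BL,Schmeltz,Brunel}, and the same number then suffices for testing \cite{GGR}. The question is how much can be saved when one only wants to test.

In the plane, Berman, Murzabulatov, and Raskhodnikova \cite{BMR1} proved that order $\eps^{-4/3}$ samples are necessary and sufficient for tests that never reject a convex set. For tests that may err in both directions, they proved a lower bound of order $\eps^{-5/4}$ \cite{BMR2}, which left a polynomial gap. For $d\geq3$, we know of no earlier upper bound with an exponent below that of learning, and the correct exponent appears to have been unknown under either kind of error. Section~\ref{sec:related} reviews the literature.

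This paper determines the exponent in every dimension and for both kinds of error. It equals
\begin{equation}\label{eq:gamma}
\gamma_d=\frac{(d+1)(3d+2)}{2(4d+1)}.
\end{equation}
Thus $\gamma_2=4/3$, $\gamma_3=22/13$, and $\gamma_4=35/17$, while $\gamma_d=3d/8+O(1)$ for large $d$.

The idea behind the upper bound comes from a different problem. To estimate the noise variance in nonparametric regression, Dobriban, Mukherjee, Robins, and Wang \cite{DMRW} begin with an unusually close pair of design points, whose contrast nearly annihilates polynomials. They make the annihilation exact by using ordinary points from a larger cell. Only the pair has to be rare, because the larger cell is populated with constant probability.

We apply this principle to convex combinations. A white point on a segment between two black points would disprove convexity, but a sample contains only nearly collinear triples. We correct such a triple with black points from a boundary cap of volume about $1/n$. These points are present with constant probability, and they enlarge the tolerated departure from collinearity by a polynomial factor.

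Three further ingredients are needed. A variational choice of reference body (Lemma~\ref{lem:reference}) and a bound on short chords (Lemma~\ref{lem:chord}) show that \emph{every} set far from convex has many well-spread collinear violations. A multiscale prior (Proposition~\ref{prop:two}) shows that no statistical test can do polynomially better than searching for the two-scale witness.

\section{Model and main result}\label{sec:model}

Fix $d\geq2$. We write $|A|$ for the volume of $A$. A measurable set $S\subseteq[0,1]^d$ is \emph{$\eps$-far} if $|S\triangle K|\geq\eps$ for every convex $K\subseteq[0,1]^d$, including the empty set. No regularity is assumed of $S$.

A \emph{test} is a possibly randomized function of the data \eqref{eq:model}. It must reject every $\eps$-far set with probability at least $2/3$. It is \emph{one-sided} if it accepts every convex set with probability one, and \emph{two-sided} if it does so with probability at least $2/3$. Let $n_1(\eps)$ and $n_2(\eps)$ be the smallest sample sizes for which these two kinds of test exist. The \emph{hull test} rejects when some white sample point lies in the convex hull of the black sample points. It is one-sided and can be carried out by linear programming.

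Unless stated otherwise, $c$, $C$, and the constants implicit in $\lesssim$ depend only on $d$.

\begin{theorem}[Sample complexity of testing convexity]\label{thm:main}
Let $d\geq2$, and define $\gamma_d$ by \eqref{eq:gamma}. For all sufficiently small $\eps>0$,
\begin{equation}\label{eq:main1}
c\,\eps^{-\gamma_d}\leq n_1(\eps)\leq C\eps^{-\gamma_d},
\end{equation}
and the hull test attains the upper bound. Moreover, for every $\alpha>0$ and all $\eps$ that are sufficiently small in terms of $d$ and $\alpha$,
\begin{equation}\label{eq:main2}
\eps^{-\gamma_d+\alpha}\leq n_2(\eps)\leq C\eps^{-\gamma_d}.
\end{equation}
\end{theorem}

The case $d=2$ of \eqref{eq:main1} is the theorem of \cite{BMR1}. Section~\ref{sec:upper} develops the upper bound, and Section~\ref{sec:lower} the lower bounds. All proofs are in the appendix. We will use the elementary inequalities
\begin{equation}\label{eq:exponents}
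1<\frac{d+3}{4}<\gamma_d<\frac{d+1}{2}.
\end{equation}

\section{The Upper Bound}\label{sec:upper}

\subsection{Background and Intuition}

The following calculations are heuristic and are not used in the proofs. Put $\delta=\sqrt\eps$, and consider a ball whose boundary is covered by about $\delta^{-(d-1)}$ dents of width $\delta$ and depth $\delta^2$. Each dent lies in a cap containing about $\tau=n\delta^{d+1}$ sample points on average. Learning the set requires $\tau\gtrsim1$.

\begin{itemize}[leftmargin=2em]
\item One can wait until a single cap receives a white point surrounded by $d$ black points. The expected number of such caps is about $\delta^{-(d-1)}\tau^{d+1}$. This gives the exponent $(d^2+d+2)/(2d+2)$. It is optimal in the plane, but in higher dimensions it requires too many points to fall in one small region.

\item One can instead look for a black--white--black triple in a cap. The triple must be completed to a simplex, for instance by black points deep inside the ball. These can receive weight at most about $\delta^2$, so the triple must be collinear up to an error $\delta^2$ in each of $d-2$ lateral directions. The expected count is $\delta^{-(d-1)}\tau^3\delta^{d-2}$, giving the exponent $(3d+2)/6$. Like the first exponent, this is $d/2+O(1)$.

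\item It is better to complete the triple at the scale $\Delta=n^{-1/(d+1)}$ of the smallest caps that are typically occupied. These caps supply black points at depth $\Delta^2$ and lateral distance $\Delta$. Giving them weight $\delta^2/\Delta^2$ moves a point inward by only $\delta^2$, but sideways by $\delta^2/\Delta$. The expected count becomes
\[
\delta^{-(d-1)}\tau^3(\delta/\Delta)^{d-2}=n^{(4d+1)/(d+1)}\delta^{3d+2},
\]
which is of order one when $n\asymp\eps^{-\gamma_d}$.

\item A general $\eps$-far set may have flat faces, corners, holes, or sparse black dust. We therefore need a convex body against which to measure its defects, and an affine invariant replacement for caps. We also need the witnesses to be spread out, so that a large expected count forces a witness to appear.
\end{itemize}

\subsection{An Ideal but Unobservable Witness}

Fix a small constant $\eta=\eta(d)\in(0,1/2)$, to be specified in the proofs. Among the compact convex subsets of the cube, let $K$ maximize
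\begin{equation}\label{eq:objective}
\Phi(K)=\eta|K|-|K\setminus S|.
\end{equation}
This \emph{reference body} is used only in the analysis. For $x$ in the cube, put
\[
D(x)=\conv(K\cup\{x\})\setminus K,\qquad F(x)=|D(x)|.
\]

\begin{lemma}[Reference body]\label{lem:reference}
The maximum in \eqref{eq:objective} is attained. For every closed halfspace $H$ and every $x$ in the cube,
\begin{equation}\label{eq:optimality}
|(K\cap H)\setminus S|\leq\eta|K\cap H|,\qquad |D(x)\setminus S|\geq\eta F(x).
\end{equation}
\end{lemma}

When $|K|>0$, we translate coordinates so that the centroid of $K$ is the origin. Two degenerate cases can be dealt with at once.

\begin{lemma}[Degenerate cases]\label{lem:degenerate}
There is $c_0>0$ with the following property. If $S$ is $\eps$-far and either $|K|<c_0\eps$ or $|S\setminus2K|\geq\eps/4$, then the hull test with $C/\eps$ samples rejects with probability at least $2/3$.
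\end{lemma}

We call the remaining $\eps$-far sets \emph{nondegenerate}. For $w\in K$, define the centered Macbeath region \cite{Macbeath} and its volume by
\[
M(w)=(K-w)\cap(w-K),\qquad m(w)=|M(w)|.
\]
For a symmetric convex body $N$, let $\|\cdot\|_N$ be the norm with unit ball $N$.

We describe collinear triples by coordinates $(x,y,\lambda)$ with $\lambda>1$. The third point is
\begin{equation}\label{eq:w}
w=x+\lambda(y-x),
\end{equation}
so that $y\in[x,w]$. Later $w$ will be replaced by a nearby point $x'$. Accordingly, call a measurable function $q(w,x')\geq0$, defined for $w\in\intr K$, a \emph{perturbation kernel} if it vanishes unless $x'\in w+\frac14M(w)$ and satisfies
\begin{equation}\label{eq:kernel}
\int q(w,x')\,dx'\leq1,\qquad \int q(w,x')\,dw\leq25^d.
\end{equation}

\begin{proposition}[Ideal witnesses]\label{prop:ideal}
Let $S$ be $\eps$-far and nondegenerate. There is a density $g(x,y,\lambda)\geq0$ of total mass $I\geq c\eps$ with the following properties.
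\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item Wherever $g>0$, the point $x$ is black, the point $y$ is white and lies in the cube, $w\in\intr K$, and $1+c\leq\lambda\leq C$.
\item The marginal densities of $x$, $y$, and $w$ are at most $C$.
\item One of the two variables $x,y$ is designated the \emph{anchor} and denoted by $a$. There are a set $E$ with $|E|\leq CI$ and sets $R(a)$ such that, wherever $g>0$,
\[
a\in E,\qquad g\leq C/|R(a)|,\qquad w+\tfrac12M(w)\subseteq R(a).
\]
\item For every perturbation kernel $q$,
\[
\int g(x,y,\lambda)\,q(w,x')\,\ind\{x'\notin S\}\,dx\,dy\,d\lambda\,dx'\leq I/4.
\]
\end{enumerate}
\end{proposition}

\subsection{An Observable Witness}

Exactly collinear triples occur with probability zero. We now spread them over a set of positive volume, with the help of a preliminary batch of samples.

\begin{proposition}[Two-scale witnesses]\label{prop:feasible}
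Fix $\Lambda\geq1$, let $n=\lceil\Lambda\eps^{-\gamma_d}\rceil$, and suppose that $\eps$ is sufficiently small in terms of $d$ and $\Lambda$. Let $S$ be $\eps$-far and nondegenerate, and let $P$ be the convex hull of the black points among $n$ samples. With probability at least $0.96$, there is a function $f(x,y,x')\geq0$ on $([0,1]^d)^3$ such that:
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item wherever $f>0$, the points $x,x'$ are black, $y$ is white, and $y\in\conv(P\cup\{x,x'\})$;
\item $\int f\geq c\eps$;
\item the one-point marginals of $f$ are at most $C$, its two-point marginals are at most $C\eps^{-(d+1)/2}$, and
\[
f\leq C\eps^{-3d/2}n^{-(d-2)/(d+1)}.
\]
\end{enumerate}
The constants $c,C$ do not depend on $\Lambda$.
\end{proposition}

A second-moment calculation then shows that three more batches contain such a triple.

\subsection{Core technical ingredients}

The two propositions rest on two geometric lemmas. The first handles black points outside $K$. It says that most rays from such a point cross $K$ in a chord that is not much shorter than the distance travelled before entering.

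\begin{lemma}[Short chords]\label{lem:chord}
Let $x\in2K\setminus K$ and $0<\theta\leq1/4$. Call a ray from $x$ \emph{short} if it enters $K$ at a point $b$ and $x+(1+\theta)(b-x)\notin K$. The part of $D(x)$ covered by short rays has volume at most $4^d\theta F(x)$.
\end{lemma}

The second lemma compares the fine and coarse scales. Fix $0<V\leq2^{-d}m(0)$. For $w\in\intr K$ with $m(w)\geq V$, set $z(w)=w$ and $s(w)=1$. If $m(w)<V$, let $z(w)$ be the first point of the segment from $w$ to $0$ at which $m=V$. In that case write
\[
w=(1-h)b,\qquad z(w)=(1-h_*)b,\qquad b\in\partial K,
\]
and set $s(w)=h/h_*$. In both cases let $N(w)=s(w)M(z(w))$. Up to a constant factor and a translation, $N(w)$ is the set of displacements of $w$ that points near $z(w)$ can undo.

\begin{lemma}[Coarse correction]\label{lem:coarse}
For $w\in\intr K$, write $z,s,N$ for $z(w),s(w),N(w)$.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
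\item We have $N\subseteq M(w)\subseteq2M(z)$, $s(w-z)\in M(w)$, and $|N|\geq s^dV$.
\item If $m(w)<V$, then $|(w+M(w))\cap(a+\rho N)|\leq d\rho^{d-1}|N|$ for all $a\in\R^d$ and $\rho>0$.
\item For $0<s_0\leq1$, we have $|\{w:s(w)<s_0\}|\leq Cs_0V^{2/(d+1)}$.
\end{enumerate}
\end{lemma}

\section{The Lower Bounds}\label{sec:lower}

Both lower bounds use a dented paraboloid. A one-sided test must see an actual contradiction to convexity. We show that the only likely contradictions are the two-scale witnesses described above.

\begin{proposition}[One-sided error]\label{prop:one}
For all sufficiently small $\eps$, we have $n_1(\eps)\geq c\eps^{-\gamma_d}$.
\end{proposition}

A two-sided test could also accumulate weak evidence from many dents. To prevent this, we give the dents random amplitudes whose first few moments agree under the two hypotheses, and we add small random affine perturbations at every larger scale. If the sample points near a dent can be fitted by an affine function of moderate slope, the dent merely shifts one of these perturbations. Moment matching then makes it almost undetectable. Failure of the fit at every scale is nearly as rare as a two-scale witness.

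\begin{proposition}[Two-sided error]\label{prop:two}
For every $\alpha>0$ and all sufficiently small $\eps$, we have $n_2(\eps)\geq\eps^{-\gamma_d+\alpha}$.
\end{proposition}

\section{Related work}\label{sec:related}

{\bf Convexity testing in the plane.}
Raskhodnikova \cite{Ras} studied convexity testing for images. The closest earlier results are those of \cite{BMR1,BMR2} described in the introduction. The second paper also shows that $O(1/\eps)$ queries suffice when the test may choose its points. For $d=2$ the coarse scale drops out of Proposition~\ref{prop:feasible}, so the gain from the second scale begins at $d=3$.

{\bf Dependence on the dimension.}
Most work beyond the plane concerns growth with $d$. Rademacher and Vempala \cite{RV} and Blais and Bommireddi \cite{BB} study tests based on segments and convex hulls in models with stronger access to the set. Chen, Freilich, Servedio, and Sun \cite{CFSS} treat Gaussian samples, and Harms and Yoshida \cite{HY} treat product distributions. See also \cite{BBH,CDNSW}. These results are complementary to ours, since we fix $d$ and seek the exact power of $\eps$.

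{\bf Two-scale constructions.}
The correction of a rare fine configuration by typical coarse points is taken from \cite{DMRW}, as is the accounting in which only the fine configuration is charged for being rare. Aronow and Lopatto \cite{AL} also estimate the variance from corrected response differences, and prove a nearly matching lower bound by moment matching. In the present problem, the correction must be a convex combination, and the shape of both scales is determined by an unknown body.

{\bf Geometric and statistical tools.}
Macbeath regions and cap coverings were developed in \cite{Macbeath,ELR,BL}; see the survey \cite{Barany}. Nets of Macbeath regions like the one used below appear in \cite{AM}. The objective \eqref{eq:objective} is a population version of Hartigan's criterion for convex density contours \cite{Hartigan}. Moment-matched priors are a standard lower-bound device in functional estimation \cite{LNS} and property testing \cite{RRSS}.

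\section*{Discussion}

Theorem~\ref{thm:main} shows that the hull test has the optimal exponent even among tests that may reject convex sets. The two-sided bounds still differ by a factor $\eps^{-o(1)}$, and we do not know whether this factor is needed. We have not optimized the dependence of the constants on $d$. Our results concern noiseless labels and uniform samples; noisy labels and chosen queries in dimension $d\geq3$ are separate problems.

\appendix

\section{Proofs for Sections \ref{sec:model} and \ref{sec:upper}}

\subsection{Standard facts and the reference body}

We use the following facts about a convex body $K\subset\R^d$ with $0<|K|\leq1$ and centroid $0$, and about random samples.

\begin{enumerate}[label=(F\arabic*),leftmargin=2.8em]
\item For $w,w'\in K$ and $t\in[0,1]$, convexity gives $M((1-t)w+tw')\supseteq(1-t)M(w)+tM(w')$. Hence $m^{1/d}$ is concave, by the Brunn--Minkowski inequality. Also $-K\subseteq dK$, so $m(0)\geq d^{-d}|K|$.

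\item If $w'\in w+tM(w)$ with $0<t<1$, then
\[
(1-t)M(w)\subseteq M(w')\subseteq(1+t)M(w).
\]
The first inclusion follows from $w'+(1-t)M(w)\subseteq w+M(w)\subseteq K$. For the second, apply (F1) to $w=(w'+tw'')/(1+t)$, where $w''=w-(w'-w)/t\in K$.

\item (B\'ar\'any and Larman \cite{BL}; see also \cite{Barany}.) Let $\upsilon(w)$ be the least volume of $K\cap H$ over closed halfspaces $H\ni w$. Then $\upsilon(w)\leq Cm(w)$ for $w\in\intr K$, and $|\{w\in K:\upsilon(w)\leq t\}|\leq Ct^{2/(d+1)}$ for $t>0$. In particular,
\begin{equation}\label{eq:wet}
|\{w\in K:m(w)\leq t\}|\leq Ct^{2/(d+1)}.
\end{equation}

\item (Haussler and Welzl \cite{HW}.) Given $p,\beta>0$, there is $k=k(d,p,\beta)$ such that, for every probability measure $\mu$ on $\R^d$, the following holds with probability at least $1-\beta$. A sample of size at least $k$ from $\mu$ meets $S\cap H$ for every closed halfspace $H$ with $\mu(S\cap H)\geq p$.
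\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:reference}]
By the Blaschke selection theorem, the indicators of convex subsets of the cube form a compact set in $L^1$, on which $\Phi$ is continuous. The two inequalities in \eqref{eq:optimality} follow by comparing $K$ with the closure of $K\setminus H$ and with $\conv(K\cup\{x\})$, respectively.
\end{proof}

We record one consequence. Take a smallest cap $K\cap H$ containing $w$, and double its width. The doubled cap contains the symmetric set $w+M(w)$. It lies inside the twofold dilate of the original cap about its top point, so its volume is at most $2^d\upsilon(w)$. By (F3) and \eqref{eq:optimality},
\begin{equation}\label{eq:white}
|(w+M(w))\setminus S|\leq C\eta\,m(w),\qquad w\in\intr K,
\end{equation}
where $C$ does not depend on $\eta$. We take $\eta$ small enough that $C\eta\leq\frac12\,8^{-d}$. One further restriction on $\eta$ is made in Case~1 below.

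\begin{proof}[Proof of Lemma~\ref{lem:degenerate}]
Split the sample into three equal batches. In each case we show that, with probability at least $0.9$, the black points of the first two batches have a convex hull containing white volume at least $c\eps$. The third batch then hits this white set with probability at least $0.9$.

\emph{Small reference body.} Since the empty set is convex, $|S|\geq\eps$. For any fixed $k$, the first batch therefore contains $k$ black points with high probability when $C$ is large. These points are independent and uniform on $S$. Let $T$ be a simplex of largest volume spanned by them. By maximality, all $k$ points have barycentric coordinates at least $-1$ with respect to $T$, so they lie in the $(d+2)$-fold dilate of $T$ about its centroid. A union bound over the possible vertex sets shows that this dilate contains half the volume of $S$, except with probability $\binom{k}{d+1}2^{-(k-d-1)}$.

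Thus, for large $k$, with probability at least $0.9$ we have $|T|\geq2c_0\eps$, where $c_0=\frac14(d+2)^{-d}$. If $|K|<c_0\eps$, then $\Phi(T)\leq\Phi(K)\leq\eta|K|$ gives $|T\setminus S|\geq\eta c_0\eps$.

\emph{Distant black points.} Suppose now that $|K|\geq c_0\eps$ and $|S\setminus2K|\geq\eps/4$. Fix a small $\theta>0$. By (F1), a halfspace meeting $(1-\theta)K$ cuts from $K$ a volume of at least $\theta^dm(0)/2$, and at least half of this cap is black. By (F4), applied to the uniform measure on $K$, the black hull of the first batch contains $(1-\theta)K$ with high probability. With high probability, the second batch contains a point $x\in S\setminus2K$.

Choose a linear $\ell$ with $\ell\leq1$ on $K$ and $\ell(x)>2$. Since $\ell\geq-d$ on $K$, the set $\{(d+1)x+K\}/(d+2)$ lies in $\{\ell>1\}$, and hence in $D(x)$. Thus $F(x)\geq(d+2)^{-d}|K|$, and $K_x=\conv(K\cup\{x\})$ has volume at most $CF(x)$. The black hull contains $(1-\theta)K_x$. It therefore misses at most $d\theta|K_x|\leq\eta F(x)/2$ of $K_x$, if $\theta$ is small. By \eqref{eq:optimality}, it contains white volume at least $\eta F(x)/2\geq c\eps$.
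\end{proof}

\subsection{Short chords and ideal witnesses}

\begin{proof}[Proof of Lemma~\ref{lem:chord}]
Let $b_0$ be the point at which the ray from $x$ toward $0$ enters $K$. A supporting hyperplane at $b_0$ gives a linear $\ell$ with $\ell(p-x)\geq\ell(b_0-x)>0$ for all $p\in K$. The projective map
\[
p\longmapsto(\xi,\psi)=\left(\frac{p-x}{\ell(p-x)},\frac1{\ell(p-x)}\right)
\]
sends $K$ to a convex set $\{\xi\in\Sigma,\ \psi_2(\xi)\leq\psi\leq\psi_1(\xi)\}$. Here $\Sigma$ is a compact convex subset of $\{\ell=1\}$, the function $\psi_1$ is concave, and $\psi_2$ is convex. Each $\xi$ indexes a ray, with entry point given by $\psi_1$ and exit point by $\psi_2$. The volume of $D(x)$ is distributed over rays proportionally to $\psi_1(\xi)^{-d}d\xi$.

Let $\xi_0$, an interior point of $\Sigma$, index the ray through $0$. Then $\psi_1$ is maximal at $\xi_0$. Also $\psi_2(\xi_0)\leq\psi_1(\xi_0)/2$, because $x\in2K$.

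Use polar coordinates in $\Sigma$ about $\xi_0$. Parametrize a radial segment linearly by $u\in[0,1]$, with $u=0$ on the boundary and $u=1$ at $\xi_0$. It suffices to prove the bound on each segment for the measure $\psi_1(u)^{-d}(1-u)^{d-2}du$. The function $\psi_1(u)$ is nondecreasing, and
\[
\psi_2(u)\leq(1-u)\psi_1(0)+\tfrac u2\psi_1(1),\qquad
\psi_1(u)\geq(1-u)\psi_1(0)+u\psi_1(1).
\]
Together these inequalities give
\[
\psi_1(u)-\psi_2(u)\geq\tfrac12\max\{u\psi_1(u),\ \psi_1(u)-\psi_1(0)\}.
\]
If the ray indexed by $u>0$ is short, the left side is less than $\theta\psi_1(u)$. Hence $u<2\theta$ and $\psi_1(u)-\psi_1(0)<4\theta\psi_1(0)$. By concavity and monotonicity, $\psi_1\leq2\psi_1(0)$ on $[0,u/(4\theta)]$, and this interval lies in $[0,1/2]$.

The whole segment therefore has measure at least $u\psi_1(0)^{-d}/(4^d\theta)$, whereas $[0,u]$ has measure at most $u\psi_1(0)^{-d}$. Let $u$ approach the supremum of the short indices.
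\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ideal}]
We distinguish two cases according to a small constant $c_1\leq1/2$, chosen in Case~2.

\emph{Case 1: $|K\setminus S|\geq c_1\eps$.} The anchor is $y$. Set $E=(\intr K)\setminus S$, $R(y)=y+M(y)$, and
\[
g(x,y,\lambda)=\frac{2\cdot8^d}{m(y)}\,
\ind\{y\in E\}\,\ind\{x\in S\cap(y+\tfrac18M(y))\}\,\ind\{\tfrac32\leq\lambda\leq2\}.
\]
By \eqref{eq:white}, each $y\in E$ carries mass between $1/2$ and $1$. Thus $I\geq|E|/2\geq c_1\eps/2$, and the $y$-marginal is at most one.

Since $w-y=(\lambda-1)(y-x)$, both $x$ and $w$ lie in $y+\frac18M(y)$. For fixed $y$, both have densities at most $C/m(y)$. Properties (a) and (c) follow from (F2). If a point $p$ lies in $y+\frac18M(y)$, then (F2) also gives $y\in p+\frac17M(p)$ and $m(y)\geq c\,m(p)$. Integrating over $y$ bounds the marginals of $x$ and $w$, proving (b).

For (d), fix $y$. By \eqref{eq:kernel} and (F2), the point $x'$ has density at most $C/m(y)$ and lies in $y+M(y)$. By \eqref{eq:white}, the mass on white $x'$ is at most $C\eta$, with $C$ independent of $\eta$ and $c_1$. We fix $\eta$ so that this is at most $1/8$. Integration over $y\in E$ proves (d).

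\emph{Case 2: $|K\setminus S|<c_1\eps$.} The anchor is $x$. Set
\[
E=(S\cap2K)\setminus K,\qquad R(x)=x+4(D(x)-x).
\]
Nondegeneracy and $|S\triangle K|\geq\eps$ give $|E|\geq\eps/4$.

Fix $x\in E$. Write each $y\in D(x)\setminus\{x\}$ as $y=x+r(b-x)$, where $b$ is the entry point of its ray and $0<r<1$. Choose $\theta$ so that $(4^d+d+1)\theta=\eta/2$. Let $W(x)$ consist of the white $y\in D(x)$ such that $r\in[\theta,1-\theta]$ and the ray of $y$ meets $\intr K$ and is not short. Almost every ray that meets $K$ meets its interior, and the restriction on $r$ excludes at most a fraction $(d+1)\theta$ of $D(x)$. Lemma~\ref{lem:chord} and \eqref{eq:optimality} therefore give $|W(x)|\geq\eta F(x)/2$. Define
\[
g(x,y,\lambda)=\frac{3r}{\theta F(x)}\,
\ind\{x\in E\}\,\ind\{y\in W(x)\}\,\ind\{1+\theta/3\leq\lambda r\leq1+2\theta/3\}.
\]
Each $x\in E$ carries mass between $\eta/2$ and $1$. Thus $I\geq\eta|E|/2\geq\eta\eps/8$, and the $x$-marginal is at most one. On the support of $g$, we have $\lambda\in[1+\theta/3,2/\theta]$ and $w=x+\lambda r(b-x)\in\intr K$. This proves (a).

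Let $\ell$ be a nonconstant affine function with $\ell(b)=0$ and $\ell\leq0$ on $K$. Since $\ell(w)<0$, we have $\ell(x)>0$ and $\ell(w)\geq-\ell(x)$. By symmetry, $\ell\geq-2\ell(x)$ on $w+M(w)$. Hence $\ell>0$ on $\frac34x+\frac14(w+M(w))$, and this set lies in $D(x)$. Equivalently,
\begin{equation}\label{eq:inside}
w+M(w)\subseteq R(x),\qquad\text{and so}\qquad m(w)\leq|R(x)|=4^dF(x).
\end{equation}
This proves (c).

To bound the $w$-marginal, note that $w\pm\frac\theta3(b-x)\in K$, because the ray is not short. Thus $x\in w+CM(w)$. By \eqref{eq:inside}, $g\leq C/m(w)$. Replace $y$ by $w$ as the integration variable, with Jacobian $\lambda^{-d}$, and integrate over $x$ and $\lambda$. The result is at most $C$.

To bound the $y$-marginal, note that $F(x)\geq F(y)$, because $y\in\conv(K\cup\{x\})$. Also $y+\frac\theta2(w-y)\in[y,b)\subseteq D(y)$. For fixed $y$, the point $w$ therefore ranges over a set of volume at most $(2/\theta)^dF(y)$. Replace $x$ by $w$ as the integration variable, with Jacobian $(\lambda-1)^{-d}\leq C$. The result is again at most $C$, and (b) follows.

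Finally, by (b) and \eqref{eq:kernel}, the point $x'$ lies in $K$ and has marginal density at most $C$, with $C$ independent of $c_1$. The integral in (d) is thus at most $C|K\setminus S|\leq Cc_1\eps$. This is at most $I/4$ when $c_1$ is small.
\end{proof}

\subsection{Coarse correction and observable witnesses}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
Part (i) is immediate if $m(w)\geq V$, so suppose that $m(w)<V$. By (F1), $m(b/2)\geq2^{-d}m(0)\geq V$, and therefore $h<h_*\leq1/2$.

Since $w=(1-s)b+sz$, (F1) gives $N=sM(z)\subseteq M(w)$. Since $z=tw$ for some $t\in[1/2,1]$, it also gives $M(z)\supseteq\frac12M(w)$. The points $w+hb=b$ and $w-hb=(1-2h)b$ lie in $K$, so $hb\in M(w)$. Now $s(w-z)=s(h_*-h)b$ belongs to $[0,hb]$, and $|N|=s^dV$. This proves (i).

For (ii), choose a linear $\ell$ with $\ell(b)=1$ and $\ell\leq1$ on $K$. The set $w+M(w)$ lies in the slab $|\ell(\cdot-w)|\leq h$. As above, $h_*b\in M(z)$, so $\pm hb\in N$. Let $A$ be the $(d-1)$-volume of $N\cap\ker\ell$ divided by $\|\ell\|$. The double cone over this section with apexes $\pm hb$ gives $|N|\geq2hA/d$. The central section of a symmetric convex body is the largest among its parallel sections. Hence $a+\rho N$ meets the slab in volume at most $2h\rho^{d-1}A\leq d\rho^{d-1}|N|$.

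For (iii), the set $\{m\geq V\}$ is convex and contains $0$, so $h_*=h_*(b)$ depends only on $b$. Let $\sigma$ be the cone measure on $\partial K$, of total mass $|K|$. For a measurable $H:\partial K\to[0,1]$, the volume of $\{(1-h)b:h<H(b)\}$ is $\int\{1-(1-H)^d\}\,d\sigma$. This lies between $\int H\,d\sigma$ and $d\int H\,d\sigma$. Taking $H=s_0h_*$ and then $H=h_*$ gives
\[
|\{s<s_0\}|\leq ds_0\int h_*\,d\sigma\leq ds_0|\{m<V\}|.
\]
Now apply \eqref{eq:wet}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:feasible}]
Let $g$ and $I$ be given by Proposition~\ref{prop:ideal}.

\emph{Step 1: the coarse scale.} Put $V=C_0/n$. Suppose that $m(z)\geq V$. A halfspace meeting $z+\frac12M(z)$ contains volume at least $2^{-d-1}m(z)$ of $z+M(z)$. By \eqref{eq:white}, at least half of this amount is black. The expected number of samples in $z+M(z)$ is at least $C_0$. By (F4) and separation, we can therefore fix $C_0=C_0(d)$ so that
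\begin{equation}\label{eq:hull}
\Pp\{z+\tfrac12M(z)\subseteq P\}\geq0.99\qquad\text{whenever }m(z)\geq V.
\end{equation}
For small $\eps$, \eqref{eq:exponents} and $|K|\geq c_0\eps$ give $\eps^{(d+1)/2}\leq V\leq2^{-d}m(0)$. For a small constant $c_2\leq1$, set
\[
v=c_2\eps^{(d+1)/2},\qquad s_0=c_2\eps V^{-2/(d+1)}\leq1,
\]
\[
\cG=\{w\in\intr K:m(w)\geq v,\ s(w)\geq s_0\}.
\]
By \eqref{eq:wet} and Lemma~\ref{lem:coarse}(iii), $|K\setminus\cG|\leq Cc_2^{2/(d+1)}\eps$. Since the $w$-marginal is bounded, we can fix $c_2$ so that the triples with $w\notin\cG$ have mass at most $I/8$. We discard them. On the remaining triples, Proposition~\ref{prop:ideal}(c) gives
\begin{equation}\label{eq:gbound}
g\leq C/m(w)\leq C/v.
\end{equation}

\emph{Step 2: cells.} Choose a maximal family $w_1,\ldots,w_J\in\cG$ such that the \emph{cores} $w_j+\frac1{40}M(w_j)$ are disjoint. The family is finite because $m(w_j)\geq v$. Write $M_j,m_j,z_j,s_j,N_j$ for the objects associated with $w_j$.

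By maximality and (F2), the sets $w_j+\frac1{10}M_j$ cover $\cG$. Partition $\cG$ into measurable cells $\cG_j\subseteq w_j+\frac1{10}M_j$. Two further consequences of (F2) will be used.
\begin{itemize}[leftmargin=2em]
\item If $w\in\cG_j$, then the $j$th core lies in $w+\frac12M(w)$.
\item Any point $p$ belongs to at most $25^d$ of the sets $w_j+\frac14M_j$. Indeed, the corresponding cores are disjoint, lie in $p+\frac12M(p)$, and have volume at least $50^{-d}m(p)$.
\end{itemize}

\emph{Step 3: the perturbation and its correction.} Define
\[
T_j=-\frac{s_j}{10}\left(z_j-w_j+\tfrac14M(z_j)\right),\qquad
q(w,x')=\sum_{j=1}^J\ind\{w\in\cG_j\}\frac{\ind\{x'-w\in T_j\}}{|T_j|}.
\]
The set $T_j$ is a translate of $\frac1{40}N_j$. Lemma~\ref{lem:coarse}(i) gives $T_j\subseteq\frac18M_j$. Thus $w\in\cG_j$ and $x'-w\in T_j$ imply both $x'\in w_j+\frac14M_j$ and $x'\in w+\frac14M(w)$. By Step~2, $q$ is a perturbation kernel.

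For such $w$ and $x'$, write $x'=w-t(z_j-w_j+u)$, with $t=s_j/10$ and $u\in\frac14M(z_j)$. Then
\begin{equation}\label{eq:correction}
w=\frac{x'+t\tilde z}{1+t},\qquad \tilde z=z_j+u+(w-w_j).
\end{equation}
Since $M_j\subseteq2M(z_j)$, we have $\tilde z\in z_j+\frac12M(z_j)$. Call the cell $j$ \emph{supported} if $z_j+\frac12M(z_j)\subseteq P$. In a supported cell, \eqref{eq:correction} and $y\in[x,w]$ give $y\in\conv(P\cup\{x,x'\})$.

\emph{Step 4: removing triples that are too short.} For a small constant $\zeta>0$, define $\rho_j$ by
\[
d\rho_j^{d-1}|N_j|=\zeta m_j.
\]
In each cell with $m_j<V$, discard the triples with $\|w-a\|_{N_j}<\rho_j$, where $a$ is the anchor. For fixed $a$, Lemma~\ref{lem:coarse}(ii) shows that the discarded $w\in\cG_j$ have volume at most $\zeta m_j$.

If a cell carries any triple with anchor $a$, then its core lies in $R(a)$, by Step~2 and Proposition~\ref{prop:ideal}(c). The sum of $m_j$ over such cells is therefore at most $40^d|R(a)|$. Changing variables in \eqref{eq:w} shows that the joint density of $(a,w)$ is at most $C\ind\{a\in E\}/|R(a)|$. The discarded mass is thus at most $C\zeta|E|\leq C'\zeta I$. Fix $\zeta$ so that this is at most $I/8$.

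Since $w-a$ equals $\lambda(y-x)$ or $(\lambda-1)(y-x)$, the remaining triples satisfy
\begin{equation}\label{eq:long}
\|y-x\|_{N_j}\geq c\rho_j\qquad\text{if }w\in\cG_j\text{ and }m_j<V.
\end{equation}

\emph{Step 5: the function $f$.} Finally, discard the triples in unsupported cells. By \eqref{eq:hull}, their expected mass is at most $I/100$. By Markov's inequality, their mass is at most $I/4$ with probability at least $0.96$. Let $\tilde g$ be the density that remains, and put
\[
f(x,y,x')=\ind\{x'\in S\}\int\tilde g(x,y,\lambda)\,q(w,x')\,d\lambda.
\]
Property (a) follows from Step~3. By Proposition~\ref{prop:ideal}(d), $\int f\geq I(1-\frac18-\frac18-\frac14-\frac14)=I/4$, which proves (b).

The one-point marginals of $f$ are bounded, by Proposition~\ref{prop:ideal}(b) and \eqref{eq:kernel}. By \eqref{eq:gbound} and the bounds on $\lambda$, each of the pairs $(x,y)$, $(x,w)$, and $(y,w)$ has density at most $C/v$ under $\tilde g$. By \eqref{eq:kernel}, the two-point marginals of $f$ are also at most $C/v$.

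It remains to bound $f$ itself. For fixed $(x,y,x')$, at most $25^d$ cells contribute. In cell $j$, the point $w=x+\lambda(y-x)$ must lie in $x'-T_j$, a translate of $\frac1{40}N_j$. If $m_j<V$, then \eqref{eq:long} confines $\lambda$ to an interval of length at most $C/\rho_j$. If $m_j\geq V$, the same bound holds because $N_j=M_j$ and $\rho_j\asymp1$. Therefore
\[
f\leq\frac Cv\max_j\frac1{|N_j|\rho_j}.
\]
Moreover,
\[
|N_j|\rho_j\asymp|N_j|^{\frac{d-2}{d-1}}m_j^{\frac1{d-1}}
\geq(s_0^dV)^{\frac{d-2}{d-1}}v^{\frac1{d-1}}
\asymp\eps^{d-\frac12}\,n^{\frac{d-2}{d+1}}.
\]
Substituting $v\asymp\eps^{(d+1)/2}$ completes the proof of (c).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are Propositions~\ref{prop:one} and~\ref{prop:two}, proved in Appendix~\ref{app:lower}. For the upper bounds, apply the hull test to four independent batches of size $n=\lceil\Lambda\eps^{-\gamma_d}\rceil$. Since $\gamma_d>1$, Lemma~\ref{lem:degenerate} covers the degenerate sets.

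For a nondegenerate set, condition on a first batch for which Proposition~\ref{prop:feasible} provides $f$. Denote the other batches by $(X_i)$, $(X_j')$, and $(X_k'')$, and set
\[
Z=\sum_{i,j,k}f(X_i,X_j',X_k'').
\]
The hull test rejects whenever $Z>0$, and $\E Z=n^3\int f$.

For nonempty $A\subseteq\{1,2,3\}$, let $f_A$ be the marginal of $f$ on the coordinates in $A$. Grouping pairs of summands according to their shared indices gives
\[
\Var Z\leq\sum_An^{6-|A|}\int f_A^2\leq\left(\int f\right)\sum_An^{6-|A|}\|f_A\|_\infty.
\]
By Chebyshev's inequality and Proposition~\ref{prop:feasible},
\[
\Pp(Z=0)\leq C\left\{\frac1{n\eps}+\frac1{n^2\eps^{(d+3)/2}}
+\frac1{n^{(4d+1)/(d+1)}\eps^{(3d+2)/2}}\right\}.
\]
By \eqref{eq:exponents} and \eqref{eq:gamma}, the right side is at most $C/\Lambda$. For large $\Lambda$, the test therefore rejects with probability at least $2/3$.
\end{proof}

\section{Proofs for Section \ref{sec:lower}}\label{app:lower}

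\subsection{The dented paraboloid}

Put $k=d-1$, and write points as $(u,z)\in\R^k\times\R$. By affine invariance we may replace the cube by $Q=[0,1]^k\times[-1,d+1]$. This changes volumes by a constant factor.

Fix a smooth $\varphi:\R^k\to[0,1]$ that equals one on $\{\|u\|\leq1/4\}$ and vanishes on $\{\|u\|\geq1/2\}$. For small $\delta$, choose $J\asymp\delta^{-k}$ disjoint balls of radius $\delta$ in $[0,1]^k$, with centers $u_j$. Put $\varphi_j(u)=\delta^2\varphi((u-u_j)/\delta)$. We consider the sets
\begin{equation}\label{eq:family}
S=\{(u,z)\in Q:z\geq G(u)\},\qquad
G(u)=\|u\|^2+W(u)+\sum_{j=1}^Jt_j\varphi_j(u),
\end{equation}
where $|t_j|\leq10$, and $W$ is smooth with $|W|\leq1/2$ and $\|\nabla^2W\|_{\mathrm{op}}\leq1$.

\begin{lemma}\label{lem:far}
There is $t_*\in(0,1)$ such that $S$ is convex whenever all $|t_j|\leq t_*$. For small $\delta$ and every convex $K$,
\[
|S\triangle K|\geq c\,\delta^{d+1}\,\#\{j:t_j=10\}.
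\]
\end{lemma}

\begin{proof}
The first claim holds as soon as $t_*\sup\|\nabla^2\varphi\|_{\mathrm{op}}\leq1$.

For the second, suppose that $t_j=10$. Subtract the tangent plane of $\|u\|^2+W(u)$ at $u_j$, move $u_j$ to the origin, and divide horizontal distances by $\delta$ and vertical distances by $\delta^2$. In these affine coordinates, the boundary has height at least $10$ for $\|u\|\leq1/4$, and at most $3/2$ for $1/2\leq\|u\|\leq1$.

Hence every $p\in\{\|u\|\leq1/4,\ 2\leq z\leq3\}$ is white, while the two points $p\pm(\frac34,0,\ldots,0)$ are black. A convex set misclassifies at least one of these three points. Integrating over $p$ and undoing the scaling gives an error of at least $c\delta^{d+1}$ above the $j$th ball. The balls are disjoint, so these errors add.
\end{proof}

Both lower bounds use the following estimate. If $r\geq0$ is a random variable with $\Pp(r\leq t)\leq Ct^{d-2}$ for all $t>0$, then
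\begin{equation}\label{eq:angle}
\E\min\{1,\tau r^{-(d+1)}\}\leq C'\tau^{(d-2)/(d+1)},\qquad \tau>0.
\end{equation}
To see this, split at $r=\tau^{1/(d+1)}$ and sum over dyadic intervals above that value. For $d=2$ the bound is trivial.

\subsection{One-sided error}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
We first reduce to the hull test. If the hull test accepts, some polytope with rational vertices contains all black sample points and no white ones. A one-sided test rejects the intersection of each such polytope with the cube with probability zero, and there are countably many such polytopes. Thus, almost surely, a one-sided test rejects only when the hull test does.

Take $W=0$ and all $t_j=10$ in \eqref{eq:family}. By Lemma~\ref{lem:far}, the set is $\eps$-far for $\delta=C\sqrt\eps$. Let $n\leq c\eps^{-\gamma_d}$. Then $\tau=n\delta^{d+1}\leq1$ for small $\eps$.

All black points lie in the convex set $\{z\geq\|u\|^2\}$. A white point in their hull must therefore lie in the band $0\leq z-\|u\|^2\leq10\delta^2$. Fix such a white sample point $y=(u_0,z_0)$, and use the volume-preserving affine coordinates
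\[
\xi=u-u_0,\qquad e=z-G(u_0)-\nabla G(u_0)\cdot\xi.
\]
The point $y$ has $\xi=0$ and $e<0$. The sum of the bumps has gradient $O(\delta)$, so every black point satisfies
\begin{equation}\label{eq:black}
e\geq\|\xi\|^2-A\delta\|\xi\|
\end{equation}
for a constant $A$. If some vector $\beta\in\R^k$ satisfies $e\geq\beta\cdot\xi$ at all black sample points, then $y$ is outside their hull.

Call a black point \emph{near} if $e<A\delta\|\xi\|$. By \eqref{eq:black}, near points lie in the cylinder $\{\|\xi\|\leq2A\delta,\ |e|\leq2A^2\delta^2\}$, whose volume is $O(\delta^{d+1})$. If there are no near sample points, take $\beta=0$. If there is one, with horizontal direction $\omega=\xi/\|\xi\|$, take $\beta=-A\delta\omega$. In both cases $y$ is outside the hull. Three or more near sample points occur with probability $O(\tau^3)$.

Suppose that there are exactly two, with directions $\omega_1,\omega_2$, and put $r=\|\omega_1+\omega_2\|$. If $r>0$, the vector
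\[
\beta=-A\delta\,\frac{\omega_1+\omega_2}{1+\omega_1\cdot\omega_2}
\]
has $\beta\cdot\omega_i=-A\delta$ and $\|\beta\|=2A\delta/r\geq A\delta$. By \eqref{eq:black}, both near points satisfy $e\geq\beta\cdot\xi$. Any black point violating this inequality has $\|\xi\|\leq2\|\beta\|$ and $|e|\leq C\|\beta\|^2$. Given the two near points, the probability that another sample point lies in this region is at most $C\min\{1,\tau r^{-(d+1)}\}$.

Under the uniform measure on the cylinder, the two directions are independent and uniform on the unit sphere of $\R^k$. Hence $\Pp(r\leq t)\leq Ct^{d-2}$. A union bound over pairs and \eqref{eq:angle} show that $y$ lies in the black hull with probability at most
\[
C\tau^3+C\tau^{2+(d-2)/(d+1)}\leq C'\tau^{3d/(d+1)}.
\]
The expected number of sample points in the band is $O(n\delta^2)$. The hull test therefore rejects with probability at most
\[
Cn\delta^2\tau^{3d/(d+1)}=Cn^{(4d+1)/(d+1)}\delta^{3d+2}.
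\]
This is less than $1/3$ when $c$ is small.
\end{proof}

\subsection{Two-sided error}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
We may assume that $\alpha<1$. Put $\kappa=\alpha/(d+1)$ and $\Gamma=\delta^{-\kappa}$, and fix an integer $\ell_0\geq d/\kappa$. Constants in this proof may depend on $\alpha$.

\emph{Step 1: the two priors.} Let $\nu_0$ be uniform on $\ell_0+1$ distinct points $b_0,\ldots,b_{\ell_0}\in[-t_*,t_*]$. Let $L_0,\ldots,L_{\ell_0}$ be their Lagrange polynomials. For a sufficiently small $p>0$,
\[
\nu_1=\nu_0+p\left(\mathrm{Dirac}_{10}-\sum_{i=0}^{\ell_0}L_i(10)\,\mathrm{Dirac}_{b_i}\right)
\]
is a probability measure with the same moments as $\nu_0$ up to order $\ell_0$. Under the null prior, the $t_j$ are independent with law $\nu_0$. Under the alternative prior, they are independent with law $\nu_1$.

Both priors use the same random function $W$, independent of the $t_j$. Let $\rho_i=2^{-i}$ for $0\leq i\leq L$, where $L\asymp\log(1/\delta)$ is the largest integer with $\rho_L\geq\Gamma\delta$. Fix a smooth $\chi:\R^k\to[0,1]$ that equals one on the ball of radius $\sqrt k+1$ and vanishes outside the ball of radius $\sqrt k+2$. Set
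\begin{equation}\label{eq:field}
W(u)=\sum_{i=0}^L\ \sum_{o\in\rho_i\mathbb Z^k\cap[0,1]^k}
\frac{c_3\rho_i^2}{L}\left\{\xi_{i,o}\cdot\left(1,\frac{u-o}{\rho_i}\right)\right\}
\chi\left(\frac{u-o}{\rho_i}\right).
\end{equation}
The vectors $\xi_{i,o}\in\R^d$ are independent, with a fixed smooth compactly supported density $\pi$. At each scale, the supports have bounded overlap. For a small constant $c_3$, we therefore have $|W|\leq1/2$ and $\|\nabla^2W\|_{\mathrm{op}}\leq1$, and each summand at scale $i$ has absolute value at most $\rho_i^2/4$.

By Lemma~\ref{lem:far}, the null set is always convex. Under the alternative, at least $pJ/2$ amplitudes equal $10$ with probability tending to one. Thus, for $\delta=C\sqrt\eps$, the alternative set is $\eps$-far with probability tending to one. It suffices to show that the total variation distance between the two laws of the data tends to zero when $n=\lceil\eps^{-\gamma_d+\alpha}\rceil$. For this $n$,
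\begin{equation}\label{eq:tau}
\tau:=n\rho_L^{d+1}\lesssim\delta^{d+1-2\gamma_d+\alpha}\longrightarrow0.
\end{equation}

\emph{Step 2: changing one amplitude.} Change the laws of the $t_j$ from $\nu_0$ to $\nu_1$ one at a time. We bound the total variation distance caused by the change at a fixed index $j$.

For each scale $i$, let $o_i$ be a grid point nearest to $u_j$, and write $\xi_i=\xi_{i,o_i}$. The cutoff of this summand equals one on the support of $\varphi_j$. It vanishes outside the ball of radius $R_0\rho_i$ about $u_j$, where $R_0=2\sqrt k+2$. Condition on all amplitudes other than $t_j$ and on all coefficient vectors other than $\xi_0,\ldots,\xi_L$.

Let $G_i$ be obtained from $G$ by deleting the terms containing $\xi_i,\ldots,\xi_L$ and $t_j$. Define
\[
B_i=\{(u,z):\|u-u_j\|\leq R_0\rho_i,\ |z-G_i(u)|\leq\rho_i^2\}.
\]
This set depends only on $\xi_0,\ldots,\xi_{i-1}$ and has volume $C\rho_i^{d+1}$. The deleted terms have total absolute value at most $\rho_i^2/3+10\delta^2\leq\rho_i^2$. Hence the labels of points outside $B_i$ do not depend on $\xi_i,\ldots,\xi_L$ or $t_j$.

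Choose a constant $A$ so that $\varphi_j$ is $A\delta$-Lipschitz. Say that \emph{scale $i$ fits} if some affine function $\ell$ on $\R^k$ with
\[
\|\nabla\ell\|\leq3A\rho_i/\Gamma
\]
agrees with $\varphi_j$ at the horizontal coordinates of all sample points in $B_i$. If $B_i$ contains no sample point, take $\ell=0$. Let $\iota$ be the least index of a scale that fits, with $\iota=\infty$ if there is none. The event $\{\iota=i\}$ is determined by the sample locations and $\xi_0,\ldots,\xi_{i-1}$.

\emph{Step 3: a scale that fits hides the dent.} On $\{\iota=i\}$, condition on the sample locations and on every coefficient vector except $\xi_i$. Write the fitting function as
\[
\ell(u)=\frac{c_3\rho_i^2}{L}\,\beta\cdot\left(1,\frac{u-o_i}{\rho_i}\right).
\]
If $B_i$ contains a sample point, then $|\ell|\leq\delta^2$ at its horizontal coordinate. Together with the slope bound and $\rho_i\geq\Gamma\delta$, this gives $\|\beta\|\leq CL/\Gamma$.

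At each sample point in $B_i$ we have $\ell(u)\chi((u-o_i)/\rho_i)=\varphi_j(u)$, because either the cutoff equals one or $\ell(u)=\varphi_j(u)=0$. Consequently, all labels depend on $(\xi_i,t_j)$ only through $\xi_i+t_j\beta$. The conditional total variation distance is therefore at most
\[
\int\left|\int\pi(\xi-t\beta)\,(\nu_0-\nu_1)(dt)\right|d\xi
\leq C\|\beta\|^{\ell_0+1}\leq C(L/\Gamma)^{\ell_0+1}.
\]
The first inequality is Taylor's formula in $t$, whose terms up to order $\ell_0$ cancel. Thus the change at index $j$ costs at most
\begin{equation}\label{eq:onechange}
\Pp(\iota=\infty)+C(L/\Gamma)^{\ell_0+1}.
\end{equation}

\emph{Step 4: some scale nearly always fits.} Now condition on all coefficient vectors. The sets $B_i$ are then fixed, and the sample locations remain independent and uniform.

If $B_L$ contains at most two sample points, then scale $L$ fits, since interpolation along their chord has slope at most $A\delta\leq A\rho_L/\Gamma$. It contains four or more sample points with probability $O(\tau^4)$.

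Suppose that it contains exactly three. Let $2R_0\rho_Lr$ be the horizontal distance from the third to the line through the first two, so that $0\leq r\leq1$. The chord interpolant of the first two points has error at most $2A\delta\cdot2R_0\rho_L$ at the third. If $r>0$, we can correct this error in the horizontal direction perpendicular to the chord. The resulting affine function agrees with $\varphi_j$ at all three points and has slope at most $3A\delta/r$.

If $\rho_L/r\leq1$, choose $i$ with $\rho_L/r\leq\rho_i<2\rho_L/r$. Then scale $i$ fits unless $B_i$ contains a fourth sample point. Given the three points, the probability that $\iota=\infty$ is therefore at most $C\min\{1,\tau r^{-(d+1)}\}$. This bound also holds when $\rho_L/r>1$ or $r=0$, since the minimum is then one.

Under the uniform measure on $B_L$, horizontal coordinates are uniform on a ball in $\R^k$. Hence $\Pp(r\leq t)\leq Ct^{d-2}$. A union bound over triples, \eqref{eq:angle}, and \eqref{eq:tau} give
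\[
\Pp(\iota=\infty)\leq C\tau^4+C\tau^{3+(d-2)/(d+1)}\leq C'\tau^{(4d+1)/(d+1)}.
\]

\emph{Step 5: conclusion.} Sum \eqref{eq:onechange} over the $J\asymp\delta^{-(d-1)}$ dents. By \eqref{eq:gamma},
\[
(d+1-2\gamma_d)\,\frac{4d+1}{d+1}=d-1.
\]
Using \eqref{eq:tau} and $\kappa\ell_0\geq d$, the total variation distance between the null and alternative laws is at most
\[
C\delta^{-(d-1)}\left\{\tau^{(4d+1)/(d+1)}+(L/\Gamma)^{\ell_0+1}\right\}
\leq C\delta^{\alpha(4d+1)/(d+1)}+C\delta L^{\ell_0+1}\longrightarrow0.
\]
A two-sided test would force this distance to be at least $1/3-o(1)$. Hence no such test exists with $n$ or fewer samples once $\eps$ is sufficiently small.
\end{proof}

\end{document}
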